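\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}_p}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The survival probability of the one-dimensional \\ contact process is not D-algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  After fifty years of study no formula is known for the survival
  probability of the contact process, even on the line. We prove that
  on $\Z$ this probability, as a function of the infection rate,
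  satisfies no algebraic differential equation. We prove the same for
  the susceptibility in the subcritical phase. In particular neither
  function is algebraic or D-finite.

  The proof carries the method of cyclotomic poles from anisotropic
  generating functions to a model with only one parameter. The part of
  the poles is played by large primes in the denominators of the series
  coefficients.
\end{abstract}

\section{Introduction}

The contact process, introduced by Harris \cite{Harris} in 1974, is a
basic lattice model of an epidemic and the standard example of a phase
transition in the directed percolation class. Its qualitative behaviour
is well understood \cite{Liggett}, but it has not been solved even in
one dimension \cite{Hinrichsen}.

\begin{defn}
  In the \emph{contact process} on $\Z$ a finite set $\xi_t$ of sites is
  infected at time $t$. Each infected site recovers at rate $1$ and
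  infects each healthy neighbour at rate $\lambda$. With $\xi_0=\{0\}$,
  the \emph{survival probability} and the \emph{susceptibility} are
  \[
    \theta(\lambda)=\Prob(\xi_t\neq\emptyset \text{ for all } t),
    \qquad
    \chi(\lambda)=\int_0^\infty \mathbb{E}|\xi_t|\,dt .
  \]
\end{defn}

There is a critical value $\lambda_c\approx1.649$ above which $\theta$ is
positive and below which $\chi$ is finite. By self-duality $\theta$ is
also the density of the upper invariant measure, so it is the counterpart
of the spontaneous magnetisation of a magnet. For the planar Ising model
the magnetisation is a simple algebraic function \cite{Yang}. For the
contact process we have bounds, series expansions \cite{DJ} and
solutions of degenerate relatives \cite{DK}, but no formula.

We show that neither $\theta$ nor $\chi$ is \emph{differentially
algebraic}. This excludes every expression built in finitely many steps
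from elementary, hypergeometric, elliptic or Painlev\'e functions by
algebraic operations, composition, inversion and indefinite integration.
We know of no earlier proof that either function is even non-algebraic.

The method goes back to Guttmann and Enting \cite{GE}, who observed that
the coefficients of anisotropic series of unsolved models acquire poles at
more and more roots of unity. Rechnitzer proved this for self-avoiding
polygons \cite{R2} and directed bond-animals \cite{R3}, and deduced that
their anisotropic generating functions are not D-finite. Tu \cite{Tu} and
Li, Li, Qi and Sun \cite{LLQS} have recently done the same for the
anisotropic cubic Ising model, and \cite{LLQS} excludes non-linear
equations too. These pole arguments need two independent variables, and
the contact process has only one. Arithmetic obstructions of other kinds
have been found for Ising models: droplet growth in a magnetic field
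\cite{LT}, and reduction modulo $2$ for the isotropic cubic lattice
\cite{LLQS}.

Section~\ref{sec:series} introduces the two series and a criterion in
which primes replace poles. Section~\ref{sec:proof} locates the primes and
completes the proof. One explicit integral and one routine estimate are
left to the appendices.

\section{Series expansions and differentially algebraic functions}
\label{sec:series}

\begin{defn}
  A formal power series, or a smooth function on an interval, $f(t)$ is
  \emph{differentially algebraic} or \emph{D-algebraic} if
  $Q(t,f,f',\dots,f^{(r)})=0$ for some non-zero polynomial $Q$ with complex
  coefficients. It is \emph{D-finite} if $Q$ can be taken linear in $f$
  and its derivatives.
\end{defn}

For a finite set $A\subset\Z$ let $c(A)$ be the number of its maximal
intervals, and let $\nu_j(A)$ be the number of neighbours of the site $j$
in $A$. We write $A+j$ for $A\cup\{j\}$ and $A-i$ for $A\setminus\{i\}$. A
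\emph{wall} is an edge with exactly one end in $A$, so there are $2c(A)$
walls. A \emph{gap} is a maximal run of healthy sites between two
intervals.

We begin with small $\lambda$. Let $\xi^x_t$ start from $\{x\}$, and for
non-empty $S$ put $g(S)=\sum_x\int_0^\infty\Prob(S\subseteq\xi^x_t)\,dt$.
Then $\chi=g(\{0\})$, and comparison with a branching process gives
$g(S)\le\chi\le1/(1-2\lambda)$ for $\lambda<1/2$. Integrating the forward
equation over time gives
\begin{equation}
  \label{eq:g}
  |S|\,g(S)=\mathbf{1}_{|S|=1}
  +\lambda\sum_{i\in S}\sum_{j=i\pm1}\big(g(S-i+j)-g(S+j)\big).
\end{equation}
After division by $|S|$ the operator on the right has norm at most
$4|\lambda|$ on bounded functions. Iteration therefore yields a series
that converges for $|\lambda|<1/4$:
\[
  \chi=\sum_{n\ge0}\chi_n\lambda^n
  =1+2\lambda+2\lambda^2+2\lambda^3+\tfrac43\lambda^4+\tfrac{14}{9}\lambda^5+\cdots .
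\]

For large $\lambda$ we rescale time so that infections occur at rate $1$
and recoveries at rate $\mu=1/\lambda$. The probability $\pi(A)$ of
extinction from $A$ is a sum over the finite sequences of jumps that end at
$\emptyset$. Expanding each term in $\mu$ turns $\pi(A)$ into a formal power
series. Let $w_n(A)$ be its coefficient of $\mu^{(n+|A|)/2}$. This vanishes
unless $n\ge|A|$ and $n\equiv|A|\pmod 2$, and
$w_n(\emptyset)=\mathbf{1}_{n=0}$. For non-empty $A$, conditioning on the
first jump gives
\begin{equation}
  \label{eq:w}
  2c(A)\,w_n(A)=\sum_{j\notin A}\nu_j(A)\,w_{n-1}(A+j)
  +\sum_{i\in A}w_{n-1}(A-i)-|A|\,w_{n-2}(A).
\end{equation}
With $a_n=w_{2n-1}(\{0\})$ we obtain
\begin{equation}
  \label{eq:theta}
  1-\theta\sim\sum_{n\ge1}a_n\mu^n
  =\tfrac12\mu+\tfrac14\mu^2+\tfrac14\mu^3+\tfrac{9}{32}\mu^4+\cdots .
\end{equation}
Appendix~\ref{app:smooth} shows that this is the asymptotic expansion of
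$1-\theta$ and that it may be differentiated term by term.

In an anisotropic series, $k$ parallel lines of arbitrary length produce a
factor $1/(1-x^k)$, and hence the cyclotomic polynomial $\Psi_k(x)$ in a
denominator. In continuous time the corresponding factor is the holding time
$1/k$, and for a prime $p$ we have $\Psi_p(1)=p$. This suggests looking
for primes in the denominators of $\chi_n$ and $a_n$. Let $\ord$ be the
$p$-adic valuation, and call a rational number \emph{$p$-integral} if its
valuation is non-negative, and a \emph{unit} if it is zero.

It is not enough that every prime appears, as $\log(1-t)$ shows. What a
D-algebraic series cannot do is acquire a high power of $p$ soon after $p$
first appears. The next theorem is our substitute for the criterion on
accumulating poles in \cite{BMR}. It rests on a recurrence due to Hurwitz
\cite{Hurwitz}, which also underlies the classical bounds on the
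coefficients of such series \cite{Mahler,SS}.

\begin{theorem}
  \label{thm:criterion}
  Let $f=\sum f_nt^n\in\Q[[t]]$ be D-algebraic. There is a constant $C$ such
  that the following holds for each $J$, all sufficiently large primes $p$
  and all $M$ with $p\le M\le4p$. If $f_n$ is $p$-integral for $n<M$, then
  $\ord f_n\ge-C$ for $n\le M+J$.
\end{theorem}
\begin{proof}
  Put $\vartheta=t\,d/dt$. An equation for $f$ is a linear relation between
  series with rational coefficients, so we may take it in the form
  $Q(t,f,\vartheta f,\dots,\vartheta^sf)=0$ with
  $Q\in\Z[t,y_0,\dots,y_s]$. Choose $Q\neq0$ of least total degree in the
  $y_i$. Then the series obtained by evaluating $\partial Q/\partial y_i$
  at $f$ are not all zero. Let $h$ be the least of their orders, let $q_i$
  be their coefficients of $t^h$, and put $P(n)=\sum_iq_in^i$. After
  multiplying $Q$ by an integer, $P$ is a non-zero polynomial with integer
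  coefficients. Let $r$ be its degree.

  For $n>h$ let $f_{<n}$ be the truncation of $f$ below $t^n$. Expand $Q$
  about $f_{<n}$. The terms quadratic in $f-f_{<n}$ are $O(t^{2n})$, so
  \[
    P(n)f_n=-[t^{n+h}]\,Q(t,f_{<n},\dots,\vartheta^sf_{<n}).
  \]
  The right side is an integer combination of products
  $f_{i_1}f_{i_2}\cdots$ with all indices below $n$ and
  $i_1+i_2+\cdots\le n+h$. If $p>J+h$ and $n\le M+J$, each product has at
  most one factor of index $M$ or more. By induction on $n$,
  \[
    \ord f_n\ge-\sum_{m=M}^{M+J}\ord P(m)\qquad(n\le M+J).
  \]
  For large $p$ at most $r$ of the numbers $P(m)$ are divisible by $p$.
  Each is non-zero and smaller than $p^{r+1}$ in absolute value. So we may
  take $C=r^2$.
\end{proof}

Both of our series violate this bound.

\begin{theorem}
  \label{thm:denom}
  \begin{enumerate}
  \item[(a)] Fix $\ell\ge0$. For all sufficiently large primes $p$, the
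    coefficient $\chi_n$ is $p$-integral for $n<2p-2$, and
    $\ord\chi_{2p-2+\ell}=-(\ell+1)$.
  \item[(b)] Fix $i\ge1$. For all sufficiently large primes
    $p\equiv3\pmod4$, the coefficient $a_n$ is $p$-integral for
    $n<M=(7p-5)/2$, and at least one of $a_{M+i}$ and $a_{M+i+1}$ has
    valuation at most $-2i$.
  \end{enumerate}
\end{theorem}

Our main result follows from this.

\begin{cor}
  \label{cor:main}
  The survival probability $\theta$ satisfies no algebraic differential
  equation on any interval $(\lambda_0,\infty)$. The susceptibility $\chi$
  satisfies none on any interval $(0,\lambda_0)$.
\end{cor}

\section{The proof of Theorem~\ref{thm:denom}}
\label{sec:proof}

We follow the plan of \cite{R3}. We find the lowest order at which a new
denominator factor can occur, show that a single family of configurations
is responsible, and carry the factor through a recurrence that adds one
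block at a time. A further step is then needed to produce higher powers of
$p$. Throughout, $p$ is an odd prime and congruences are modulo $p$.

\subsection{The susceptibility}

Part (a) is the easier one and displays the mechanism.

\begin{proof}[Proof of Theorem~\ref{thm:denom}(a)]
  By \eqref{eq:g}, $\chi_n$ is a sum over walks $S_0=\{0\},S_1,\dots,S_n$
  with $|S_n|=1$, of weight $\pm\prod_{l<n}|S_l|^{-1}$. Each step chooses
  $i\in S$ and a neighbour $j$. If $j\notin S$, it either \emph{hops} to
  $S-i+j$ with sign $+$, or \emph{grows} to $S+j$ with sign $-$. If
  $j\in S$, it either \emph{shrinks} to $S-i$ with sign $+$, or
  \emph{stays} at $S$ with sign $-$.

  A walk needs $p-1$ steps to reach size $p$ and $p-1$ steps to return. So
  $\chi_n$ is $p$-integral for $n<2p-2$. Let $n=2p-2+\ell$ with $\ell<p$.
  No walk reaches size $2p$, and a walk has size $p$ at most $\ell+1$
  times. Equality requires $p-1$ growing steps, then $\ell$ hops or stays,
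  then $p-1$ shrinking steps.

  The growing steps build an interval, with two choices each time.
  Shrinking never lowers $c(S)$, so the shrinking steps must start from an
  interval and remove one of its two ends each time. Apart from the factors
  $1/p$, these two phases contribute
  \[
    \frac{(-2)^{p-1}}{(p-1)!}\cdot\frac{2^{p-1}}{(p-1)!}\equiv1 .
  \]
  A set of size $p$ has $2c(S)$ hops, and its stays have total sign
  $-(2p-2c(S))\equiv2c(S)$. Hence $p^{\ell+1}\chi_n\equiv m_\ell$, where
  $m_\ell$ counts the $\ell$-step walks from a given interval of $p$ sites
  to any interval, with weight $1$ for a hop and $2c(S)$ for a stay. A hop
  changes $c$ by at most one, so $2^\ell\le m_\ell\le(4\ell+4)^\ell$. Thus
  $m_\ell$ is a unit for large $p$.
\end{proof}

\subsection{Histories that cause a factor of $p$}

In \eqref{eq:w} a factor of $p$ can only come from a set whose number of
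intervals is divisible by $p$. Most such factors cancel, because separate
intervals evolve almost independently. To see this we resolve $w_n(A)$ site
by site.

\begin{defn}
  A \emph{history} from $A$ assigns to each site $i$ a set
  $I_i\subset[0,\infty)$, with $0\in I_i$ exactly when $i\in A$. The set
  $I_i$ is a union of $d_i$ disjoint bounded intervals, the
  \emph{lifetimes} of $i$, and $|d|=\sum d_i$ is finite. The \emph{weight}
  of the history is
  \[
    W=\prod_{i}e^{-|I_i\triangle I_{i+1}|}
    \prod_{\text{infections}}(\text{number of infected neighbours}),
  \]
  where an infection is the start of a lifetime at a positive time. For
  finitely supported vectors $d,k$ of non-negative integers put
  \[
    U(A;d,k)=\int W\prod_i\frac{(-|I_i|)^{k_i}}{k_i!},
  \]
  the integral being over the positive endpoints of histories from $A$ with
  $d_i$ lifetimes at $i$.
\end{defn}

The integral converges because there are at least two walls until
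extinction. It vanishes unless $A$ and $\supp k$ lie in $\supp d$. The
process follows a given history with probability density
$W\prod_i\mu^{d_i}e^{-\mu|I_i|}$, so
\begin{equation}
  \label{eq:wU}
  w_n(A)=\sum_{2|d|+2|k|-|A|=n}U(A;d,k).
\end{equation}
This sum has finitely many non-zero terms. Let $e_i$ be the unit vector at
$i$, and put $U=0$ when an entry of $d$ or $k$ is negative. For non-empty
$A$, integrating over the time of the first event gives
\begin{multline}
  \label{eq:U}
  2c(A)\,U(A;d,k)=\sum_{j\notin A}\nu_j(A)\,U(A+j;d,k)\\
  +\sum_{i\in A}U(A-i;d-e_i,k)-\sum_{i\in A}U(A;d,k-e_i).
\end{multline}

Let $B=\{1,3,\dots,2p-1\}$. Let $d^*_i=2$ for $i=3,7,\dots,2p-3$, let
$d^*_i=1$ at the other sites of $[1,2p-1]$, and let $d^*_i=0$ elsewhere. For
$p=7$ the picture is
\[
  \begin{array}{c|ccccccccccccc}
    B&\bullet&\circ&\bullet&\circ&\bullet&\circ&\bullet&\circ&\bullet&\circ&\bullet&\circ&\bullet\\
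    d^*&1&1&2&1&1&1&2&1&1&1&2&1&1
  \end{array}
\]
Note that $2|d^*|-|B|=4p-3$. We define the \emph{cost} of $(A,d,k)$ to be
$2|d|-|A|+2\sum'k_i$, where the sum omits the leftmost and rightmost sites
of $\supp d$.

\begin{lemma}
  \label{lem:integral}
  If $(A,d,k)$ has cost at most $4p-3$, then $U(A;d,k)$ is $p$-integral
  unless $(A,d)$ is a translate of $(B,d^*)$.
\end{lemma}
\begin{proof}
  We use induction, first on $|\supp d|$ and then on $2|d|-|A|+|k|$. A
  triple of cost below $4p-3$ is never the exceptional one. We may assume
  that $A$ and $\supp k$ lie in $\supp d$. If $A$ is empty then $U$ is $0$
  or $1$, so let $A$ be non-empty.

  Suppose first that $p\nmid c(A)$, and apply \eqref{eq:U}. The non-zero
  terms in the first two sums have smaller cost. Those in the third have no
  greater cost, and are not exceptional since $c(A)\ne p$. So $U$ is
  $p$-integral.

  Suppose next that $\supp d$ is not an interval. Cutting at a site that is
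  never infected writes $U$ as a product of two factors. Both have smaller
  support and smaller cost, so again $U$ is $p$-integral.

  Call a gap of $A$ \emph{plain} if it is a single site $j$ with
  $d_{j-1}=d_j=d_{j+1}=1$ and $k_j=0$. Suppose that there is one. Its
  neighbours have lifetimes $[0,s]$ and $[0,s']$; put $\delta=|s-s'|$.
  Integrate the factors of $W$ that involve $I_j$. For a history from $A$
  we have $I_j=[b,t]$, and we get
  \begin{multline*}
    \iint_{0<b<t}(\mathbf{1}_{b<s}+\mathbf{1}_{b<s'})\,
    e^{-|[0,s]\triangle[b,t]|-|[0,s']\triangle[b,t]|}\,db\,dt\\
    =(1+\delta)e^{-\delta}+\tfrac12e^{-s-s'}(\delta^2-s-s'-2).
  \end{multline*}
  For a history from $A+j$ we have $I_j=[0,t]$, and we get
  \[
    \int_0^\infty e^{-|s-t|-|s'-t|}\,dt=(1+\delta)e^{-\delta}-\tfrac12e^{-s-s'} .
  \]
  The difference is $\frac12e^{-s}e^{-s'}\big((s-s')^2-s-s'-1\big)$, a sum
  of products of a function of $s$ and a function of $s'$. The factors
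  $e^{-s}$ and $e^{-s'}$ are the edge weights that would arise if $j$ were
  never infected. Hence $U(A;d,k)-U(A+j;d,k)$ is a $\Z[\frac12]$-combination
  of products $U_LU_R$. Here $U_L$ and $U_R$ belong to the parts of
  $(A,d,k)$ on either side of $j$, with $k_{j-1}$ and $k_{j+1}$ raised by at
  most $2$. The sites $j\pm1$ are extreme sites of these parts, so both
  parts have smaller cost as well as smaller support. Since $(A+j,d,k)$
  also has smaller cost, $U(A;d,k)$ is $p$-integral.

  In the remaining case $c(A)\ge p$, the support is an interval, and no gap
  is plain. Each site of $A$ contributes at least $1$ to the cost, and each
  of the $c(A)-1$ gaps at least $2$. A gap that is not plain either
  contributes at least $4$ itself, or is next to a site of $A$ with
  $d_i\ge2$. Such a site contributes at least $2$ extra and is next to at
  most two gaps. The cost is therefore at least
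  \[
    |A|+3\big(c(A)-1\big)\ge4p-3 .
  \]
  Equality forces $|A|=c(A)=p$, all gaps to be single sites with one
  lifetime, and the support to end where $A$ does. It also forces each site
  with $d_i\ge2$ to have $d_i=2$ and to lie between two gaps, and each gap
  to be next to exactly one such site. So $(A,d)$ is a translate of
  $(B,d^*)$.
\end{proof}

By \eqref{eq:wU}, every $w_n(A)$ with $n\le4p-3$ is $p$-integral, except
possibly when $n=4p-3$ and $A$ is a translate of $B$. In that case it
differs from $U(B;d^*,0)$ by a $p$-integral number.

\subsection{Counting the minimal histories}

We now show that the factor of $p$ in $U(B;d^*,0)$ does not cancel. Put
$m=(p-1)/2$. The sites $1,5,\dots,2p-1$ have single lifetimes
$[0,s_0],\dots,[0,s_m]$, and they cut the history into $m$ blocks. Thus
\begin{equation}
  \label{eq:blocks}
  U(B;d^*,0)=\int e^{-s_0}\,\cK(s_0,s_1)\cdots\cK(s_{m-1},s_m)\,e^{-s_m}\,ds_0\cdots ds_m .
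\end{equation}
The kernel $\cK(s,s')$ is the integral, over the lifetimes of the three inner
sites of a block, of its four edge weights and its infection factors. Let
\[
  F(x,y)=\int_0^\infty\!\!\int_0^\infty e^{-xs-ys'}\cK(s,s')\,ds\,ds' .
\]
Split this integral according to the order of the events, and count the
walls between successive events. This expresses $F$ as an integer
combination of products of the reciprocals of
\begin{equation}
  \label{eq:denoms}
  x+y,\quad x+y+2,\quad x+y+4,\quad x+1,\quad x+3,\quad y+1,\quad y+3,\quad 2,\quad 4,
\end{equation}
and every product contains $1/(x+y+4)$.

\begin{lemma}
  \label{lem:residue}
  The function $F$ has a simple pole along $x+y+4=0$. Its residue in $y$ is
  $R(x+2)$, where
  \[
    R(z)=-\frac{z^2+1}{2(z^2-1)^4}.
  \]
\end{lemma}
The proof is a finite calculation, given in Appendix~\ref{app:block}.

\begin{lemma}
  \label{lem:rho}
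  The number $\rho=2p\,U(B;d^*,0)$ is $p$-integral and satisfies
  $\rho\equiv\prod_{i=0}^{m-1}R(4i+3)$. It is a unit if $p\equiv3\pmod4$.
\end{lemma}
\begin{proof}
  Let $\cM_a$ be the span, with $p$-integral coefficients, of the functions
  $s^ne^{-bs}/n!$ with $n\ge0$ and $b$ odd, $1\le b\le a$. Regard $\cK$ as an
  integral operator. The Laplace transform of $\cK[s^ne^{-bs}/n!]$ is
  $(-\partial_x)^nF(x,y)/n!$ at $x=b$. This is again an integer combination
  of products of reciprocals of \eqref{eq:denoms}.

  For odd $b\le2p-5$ expand it in partial fractions in $y$. The poles lie
  among $-1$, $-3$, $-b$, $-b-2$ and $-b-4$. Every number by which we
  divide is even, non-zero and at most $2p-2$ in absolute value, and so is
  a unit. Together with Lemma~\ref{lem:residue} this gives, for odd $x$ with
  $1\le x\le2p-5$,
  \[
    \cK\,\cM_{x-2}\subseteq\cM_{x+2},\qquad
    \cK[e^{-xs}]\in R(x+2)\,e^{-(x+4)s}+\cM_{x+2}.
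  \]
  Applying this for $x=1,5,\dots,2p-5$ we find
  \[
    \cK^m[e^{-s}]\in\prod_{i=0}^{m-1}R(4i+3)\cdot e^{-(2p-1)s}+\cM_{2p-3}.
  \]
  In \eqref{eq:blocks} this is integrated against $e^{-s}$. The exponential
  gives $1/2p$, and the rest gives a $p$-integral number. Finally, for
  $z=4i+3$ the numbers $z\pm1$ are units, and so is $z^2+1$ when $-1$ is not
  a square modulo $p$.
\end{proof}

As a check, for $p=3$ direct use of \eqref{eq:U} gives $\rho=7021/1024$,
which is congruent to $R(3)=-5/4096$ modulo $3$.

\subsection{Analysing the denominators}

It remains to raise the power of $p$ and to carry it from $B$ back to the
single site. Let $\cS$ be the family of sets with exactly $p$ intervals. An
infection or recovery that keeps a set in $\cS$ moves one wall to a vacant
neighbouring edge, and has coefficient $1$ in \eqref{eq:w}. Let $N_\ell(A)$
be the number of sequences of $\ell$ such moves from $A$ to a translate of
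$B$, with $N_\ell(A)=0$ for $A\notin\cS$. A similar hopping problem governs
the higher poles of the anisotropic Ising series in \cite{Tu}.

\begin{lemma}
  \label{lem:hop}
  Let $p\ge5$ and $0\le\ell<p$. For every $A$ the number
  $(2p)^{\ell+1}w_{4p-3+\ell}(A)$ is $p$-integral and congruent to
  $\rho N_\ell(A)$.
\end{lemma}
\begin{proof}
  The case $\ell=0$ follows from Lemmas~\ref{lem:integral} and
  \ref{lem:rho}. For $\ell\ge1$ we may assume $1\le c(A)<p^2$, since
  otherwise both sides vanish. Multiply \eqref{eq:w} by $(2p)^\ell$. By
  induction the last term is congruent to zero, and so is every term whose
  set lies outside $\cS$. If $p\nmid c(A)$, dividing by $2c(A)$ shows that
  $(2p)^\ell w_{4p-3+\ell}(A)$ is already $p$-integral, as required. If
  $c(A)=p$, the right side is congruent to $\rho N_\ell(A)$. If $c(A)$ is a
  larger multiple of $p$, no set on the right lies in $\cS$, and the right
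  side is congruent to zero.
\end{proof}

Iterating \eqref{eq:w} writes $w_n(\{0\})$ as a sum over walks. A step from
$A$ is an infection, of length $1$ and weight $\nu_j(A)/2c(A)$, a recovery,
of length $1$ and weight $1/2c(A)$, or a pause, of length $2$ and weight
$-|A|/2c(A)$. Stop each walk when it first enters $\cS$. Since $c$ changes
by at most one at each step, all weights used are $p$-integral, and
\begin{equation}
  \label{eq:first}
  w_n(\{0\})=\sum_l\sum_AE_l(A)\,w_{n-l}(A)+(\text{a $p$-integral number}).
\end{equation}
Here $A$ runs over the sets of $\cS$ up to translation, and $E_l(A)$ is the
total weight of the walks of length $l$ that are stopped at a translate of
$A$. For $1\le b\le p$ let $A_b$ be the set obtained from $B$ by lengthening
its $b$th interval to two sites, all gaps remaining single sites.

\begin{lemma}
  \label{lem:entry}
  We have $E_l=0$ for $l<3p-3$. The function $E_{3p-3}$ is supported on $B$,
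  and $E_{3p-2}$ on $A_1,\dots,A_p$. Moreover $E_{3p-2}(A_b)\equiv1$ for
  $2\le b\le p-1$.
\end{lemma}
\begin{proof}
  The sites that have ever been infected form an interval. So a walk to a
  set $A$ with $g$ sites in its gaps contains at least $|A|+g-1$ infections
  and $g$ recoveries. Its length has the parity of $|A|-1$. In $\cS$ we have
  $|A|\ge p$ and $g\ge p-1$, and the first two statements follow.

  Let $2\le b\le p-1$ and consider all walks of length $3p-2$ from a single
  site, the \emph{origin}, to $A_b$. Each site in the span of $A_b$ other
  than the origin is infected once, and each gap site recovers once, after
  both of its neighbours have been infected. Nothing else happens. Such a
  walk cannot enter $\cS$ early, since it would then be at $B$ with one step
  left, and from $B$ one step in $\cS$ leads only to $A_1$ or $A_p$.

  Let $G(T)$ be the sum over these walks of the integral of
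  $\exp(-2\int_0^Tc\,dt)$ over their event times in $[0,T]$. Its Laplace
  transform is $\sum\prod(\sigma+2c)^{-1}$, the product being over all the
  sets in a walk. The pole at $\sigma=-2p$ is simple, and its residue is the
  sum of the products of $(2c-2p)^{-1}$ over all sets but the last. Hence
  $E_{3p-2}(A_b)$ is congruent to the coefficient of $e^{-2pT}$ in $G(T)$.

  Let site $i$ be infected at time $T-s_i$. The \emph{ages} $s_i$ equal $T$ at
  the origin and decrease away from it. Integrating out the recoveries gives
  \[
    G(T)=e^{-2T}\sum_{\text{origin}}\int\prod_{\text{gap sites }j}
    \tfrac12\Big(1-e^{-2\min(s_{j-1},s_{j+1})}\Big)\,\prod_{i\ne\text{origin}}ds_i .
  \]
  Integrate from the two ends towards the origin. To obtain $e^{-2pT}$ we
  must take the exponential in all $p-1$ factors, which gives
  $(-\frac12)^{p-1}\equiv1$, and the upper limit in every integral. An
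  integral in which $k$ exponentials have accumulated contributes $-1/2k$.

  Suppose that the origin is in $A_b$. Then each edge contributes $-1/2k$,
  where $k\ge1$ is the number of gap sites on that edge or beyond it, as
  seen from the origin. The two edges at the $a$th gap both have $k=a$ or
  both have $k=p-a$. All these edges together contribute
  $\prod_a(2a)^{-2}\equiv1$. The edge inside the $b$th interval has $k=p-b$
  for the $b$ origins to its left, and $k=b-1$ for the $p+1-b$ origins to
  its right. The total is congruent to
  \[
    -\frac{b}{2(p-b)}-\frac{p+1-b}{2(b-1)}\equiv1 .
  \]

  Suppose instead that the origin is the $a$th gap site, and split the
  integral according to which of its neighbours is older. The integrals over
  the ages of these two neighbours contribute
  \[
    \frac1{4(p-1)}\Big(\frac1a+\frac1{p-a}\Big)\equiv0,
  \]
  and the other integrals contribute units as before.
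\end{proof}

\begin{lemma}
  \label{lem:young}
  For $i\ge1$ and $2i<p$ we have $N_{2i}(B)=(2i)!/i!$ and
  \[
    N_{2i-1}(A_1)=N_{2i-1}(A_p)=\tfrac12N_{2i}(B),\qquad
    \sum_{b=1}^pN_{2i-1}(A_b)=\tau_i\,N_{2i}(B),
  \]
  where
  \[
    \tau_i=\sum_{r=0}^{i-1}\frac{(i-1)!}{(2r+1)!\,(i-1-r)!}
  \]
  is strictly increasing in $i$.
\end{lemma}
\begin{proof}
  Reverse the sequences of moves, so that they start from $B$. Its $2p$
  walls occupy consecutive edges, and in fewer than $p$ moves the two central
  walls cannot move. The displacements of the walls in each half form a
  partition, and a move adds a box to one of these two partitions or removes
  one. The sets $A_b$ that can be reached correspond to a single column of
  odd height on one side and the empty partition on the other.

  In Young's lattice, the walks from the empty partition to a shape with $h$
  boxes and $f$ standard tableaux have exponential generating function
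  $fz^he^{z^2/2}/h!$ \cite{Stanley}. A column has $f=1$. So, below order
  $z^p$, the exponential generating functions of $N_\ell(B)$, of
  $N_\ell(A_1)=N_\ell(A_p)$ and of $\sum_bN_\ell(A_b)$ are $e^{z^2}$,
  $ze^{z^2}$ and $2e^{z^2}\sinh z$. Extracting coefficients gives the
  formulae. The terms of $\tau_i$ are positive and do not decrease with $i$,
  and $\tau_{i+1}$ has one more of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denom}(b)]
  By \eqref{eq:first} and Lemmas~\ref{lem:integral} and \ref{lem:entry},
  $w_n(\{0\})$ is $p$-integral for $n<(3p-3)+(4p-3)=2M-1$. So $a_n$ is
  $p$-integral for $n<M$.

  Let $j\in\{i,i+1\}$, and take $p\equiv3\pmod4$ so large that $p>2i+2$ and
  $\tau_{i+1}-\tau_i$ is a unit. By \eqref{eq:first} and
  Lemmas~\ref{lem:hop} and \ref{lem:entry},
  \[
    a_{M+j}=E_{3p-3}(B)\,w_{4p-3+2j}(B)
    +\sum_{b=1}^pE_{3p-2}(A_b)\,w_{4p-4+2j}(A_b)+\eta,
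  \]
  with $\ord\eta\ge1-2j$. Both $\rho$ and $N_{2j}(B)$ are units. If
  $E_{3p-3}(B)$ is a unit, then the first term has valuation $-2j-1$ and the
  others have larger valuation, so we are done.

  Otherwise $E_{3p-3}(B)/2p$ is $p$-integral, and Lemmas~\ref{lem:hop},
  \ref{lem:entry} and \ref{lem:young} give
  \[
    (2p)^{2j}a_{M+j}\equiv\rho\,N_{2j}(B)\,(\kappa+\tau_j),\qquad
    \kappa=\frac{E_{3p-3}(B)}{2p}+\frac{E_{3p-2}(A_1)+E_{3p-2}(A_p)}{2}-1 .
  \]
  The number $\kappa$ does not depend on $j$. Hence $\kappa+\tau_i$ and
  $\kappa+\tau_{i+1}$ cannot both be divisible by $p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  An equation for $\chi$ near $\lambda=0$ would hold for its Taylor series.
  An equation for $\theta$ near $\lambda=\infty$ would give one for
  $1-\theta$ in the variable $\mu$, and by Lemma~\ref{lem:smooth} below this
  would hold for the series \eqref{eq:theta}. In either case let $C$ be the
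  constant of Theorem~\ref{thm:criterion}. For $\chi$ apply
  Theorem~\ref{thm:denom}(a) with $\ell\ge C$ and $M=2p-2$. For $\theta$
  apply Theorem~\ref{thm:denom}(b) with $2i>C$, recalling that there are
  infinitely many primes $p\equiv3\pmod4$. Each contradicts
  Theorem~\ref{thm:criterion}.
\end{proof}

As in \cite{R3}, specialisation gives a result in higher dimensions.

\begin{cor}
  Consider the contact process on $\Z^D$ with infection rate $\lambda_i$
  along the $i$th axis. Near $\lambda_1=\dots=\lambda_D=0$ its susceptibility
  satisfies no algebraic differential equation in $\lambda_1$ whose
  coefficients are polynomials in the rates.
\end{cor}
\begin{proof}
  The analogue of \eqref{eq:g} shows that the susceptibility is analytic at
  the origin. Given an equation, divide it by the largest power of
  $\lambda_D$ that divides all its coefficients, and set $\lambda_D=0$. This
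  leaves a non-trivial equation for the process on $\Z^{D-1}$. Repeating the
  step contradicts Corollary~\ref{cor:main}.
\end{proof}

\section{Conclusion}

The survival probability and the susceptibility of the one-dimensional
contact process are not D-algebraic. The result concerns the standard model
itself, with no auxiliary parameter and no assumption that a parameter is
generic. It implies that no search for a linear or non-linear differential
equation will recover either function exactly from its series, however many
terms are known.

The theorem does not exclude formulae involving functions that are not
D-algebraic, such as the gamma function. Nor does it say anything about the
arithmetic nature of $\lambda_c$ or of the critical exponents.

The isotropic process on $\Z^D$ with $D\ge2$ remains open. There the walks
that first produce $p$ in the susceptibility pass through all lattice
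animals with $p$ sites, and we cannot evaluate their total weight modulo
$p$. Isotropic directed percolation in discrete time is also out of reach,
since its series have integer coefficients. On the other hand,
Theorem~\ref{thm:criterion} may be useful for other one-dimensional particle
systems and for quantum spin chains whose perturbation series have integer
energy denominators.

\appendix

\section{The residue of a block}
\label{app:block}

Here we prove Lemma~\ref{lem:residue}. A block has five sites: two outer
sites, two gap sites and the centre. Let the centre have lifetimes $[0,r]$
and $[r+u,r+u+v]$. Its infection factor is the sum of two indicators, one for
each gap site. Given $r,u,v$ the two sides of the block are independent, so
\begin{equation}
  \label{eq:FZ}
  F(x,y)=\iiint\big(Z_1(x)Z_0(y)+Z_0(x)Z_1(y)\big)\,dr\,du\,dv .
\end{equation}
Here $Z_0(x)$ is the integral over the outer site and the gap site of one
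side. It includes $e^{-xs}$, the two edge weights and the infection factor of
the gap site. The integral $Z_1(x)$ is restricted to histories in which the
gap site is infected at time $r+u$.

Put $X=x+1$ and $Y=2-X$. One side is in one of five states. In states 1 and 2
the outer site is infected, and in states 3 and 4 it has recovered. In states
1 and 3 the gap site has not yet been infected, and in states 2 and 4 it is
infected. In state 5 the gap site has recovered. If the outer site is still
infected at that moment, the rest of its lifetime integrates to $1/X$.
Writing $\epsilon=1$ when the centre is infected and $\epsilon=0$ when it is
not, the weights evolve by
\[
  Q_\epsilon=\begin{pmatrix}
    -X-\epsilon&1+\epsilon&1&0&0\\
    0&\epsilon-X&0&1&1/X\\
    0&0&-\epsilon&\epsilon&0\\
    0&0&0&\epsilon-2&1\\
    0&0&0&0&-\epsilon
  \end{pmatrix}.
\]
Let $f$ be the last column of $\lim_{t\to\infty}e^{tQ_0}$, namely
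$f=\big(\frac{X+2}{2X^3},\frac{X+2}{2X^2},0,\frac12,1\big)^T$, and let
$\Pi=\operatorname{diag}(0,1,0,1,0)$. Then $Z_0$ and $Z_1$ are the first
entries of
\[
  e^{rQ_1}e^{uQ_0}e^{vQ_1}f\qquad\text{and}\qquad e^{rQ_1}e^{uQ_0}\,\Pi\,e^{vQ_1}f .
\]

Take $x$ and $y$ positive and generic, and let a prime denote the
replacement of $x$ by $y$. Then \eqref{eq:FZ} is a finite sum of products of
integrals $\int_0^\infty t^ne^{-\kappa t}\,dt=n!/\kappa^{n+1}$. We need the
terms with $\kappa=x+y+4=X+X'+2$. This value does not occur in the integral
over $u$, since $Q_0$ has eigenvalues $-X,-2,0$. It does not occur in the
integral over $v$, since after $\Pi$ only the eigenvalues $1-X$ and $-1$ of
$Q_1$ are present. In the integral over $r$ it comes from the simple
eigenvalue $-X-1$ of $Q_1$ on each side. So the pole is simple. The
coefficient of $e^{-(X+1)r}$ in the first row of $e^{rQ_1}$ is the left
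eigenvector
\[
  \psi=\Big(1,\,-1,\,-\frac1X,\,\frac{X+1}{X^2},\,-\frac1{X^3}\Big).
\]
The residue is therefore $L(X,X')+L(X',X)$ at $X'=-X-2$, where $L(X,X')$ is the
rational function $\iint z_1z_0'\,du\,dv$, with
\[
  z_0=\psi\,e^{uQ_0}e^{vQ_1}f,\qquad z_1=\psi\,e^{uQ_0}\,\Pi\,e^{vQ_1}f .
\]

Put $\Delta=4/(XY)^2$. Solving the two triangular systems gives
\begin{multline*}
  \psi\,e^{uQ_0}=e^{-Xu}\Big(1,\;u-1,\;-\frac1X,\;\frac{u-1}{Y}-\frac1{Y^2},\;
  \frac1{XY^2}-\frac{2(u-1)}{X^2Y}-\frac2{X^3Y}\Big)\\
  +\Delta e^{-2u}\big(0,0,0,1,-\tfrac12\big),
\end{multline*}
and $e^{vQ_1}f=e^{-v}(h_1,h_2,h_3,h_4,1)^T$, where $h_4=v+\frac12$,
$h_3=\frac12(v^2+v)$ and
\[
  h_2=\Delta e^{Yv}-\frac{h_4}{Y}-\frac{2}{XY^2},\qquad
  h_1=\Delta(e^{Yv}-1)+\frac{h_3}{X}+\frac{X+2}{X^2Y}\Big(\frac1X-h_4\Big).
\]
Multiplying out,
\begin{align*}
  z_1&=\Delta e^{-v}\Big[(u-1)e^{-Xu}\big(e^{Yv}-\tfrac X2\big)
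       +\big(e^{-2u}-\tfrac{X^2}{4}e^{-Xu}\big)\big(v+\tfrac12\big)\Big],\\
  z_0&=\Delta e^{-v}\Big[ue^{-Xu}\big(e^{Yv}-1\big)+\big(e^{-2u}-e^{-Xu}\big)v\Big].
\end{align*}
Each bracket has two terms, and each term is a function of $u$ times a
function of $v$. At $X'=-X-2$, so that $Y'=X+4$, the four products in
$z_1z_0'/\Delta\Delta'$ integrate as follows.
\[
  \renewcommand{\arraystretch}{2.2}
  \begin{array}{cc|cc}
    \text{term of }z_1&\text{term of }z_0'&\text{integral over }u&\text{integral over }v\\\hline
    1&1&-\dfrac12&-\dfrac{YY'(X+1)}{4X(X+2)}\\
    1&2&-\dfrac{Y'(3X+4)}{4(X+2)^2}&\dfrac{Y(X^2+2X+4)}{8X^2}\\
    2&1&\dfrac{Y(X+2)(X^2+4)}{16X^2}&-\dfrac{Y'(X+1)}{2(X+2)^2}\\
    2&2&\dfrac{YY'(X^2+2X+2)}{8X(X+2)}&\dfrac38
  \end{array}
\]
The sum of the four products is
\[
  YY'\,\frac{X^4+8X^3+10X^2-36X-48}{64X^2(X+2)^2}
  =-\frac{(YY')^2(X^2+6X+6)}{64(XX')^2}.
\]
Hence $L(X,X')=-(X^2+6X+6)/\big(4(XX')^4\big)$ on this line. Since
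$X'^2+6X'+6=X^2-2X-2$, the residue is
\[
  -\frac{X^2+2X+2}{2X^4(X+2)^4}=R(X+1)=R(x+2). \qquad\qed
\]

\section{The series represents the survival probability}
\label{app:smooth}

We use one known estimate, due to Durrett and Griffeath \cite{DG}; see also
\cite[Theorem~I.2.30]{Liggett}. For each $\lambda>\lambda_c$ the extinction
time $\zeta$ of the process started from one site satisfies
$\Prob(t<\zeta<\infty)\le Ce^{-\gamma t}$ for some $C,\gamma>0$.

\begin{lemma}
  \label{lem:smooth}
  Let $0<\mu_0<1/\lambda_c$. The function $1-\theta(1/\mu)$ is smooth on
  $(0,\mu_0)$. As $\mu\to0^+$, it and each of its derivatives have the
  asymptotic expansions obtained by differentiating \eqref{eq:theta} term by
  term.
\end{lemma}
\begin{proof}
  Let $q_n(\mu)$ be the probability of extinction after exactly $n$
  recoveries, and so after $2n-1$ jumps. Then $1-\theta=\sum_nq_n$. Each $q_n$
  is $\mu^n$ times a positive combination of products of $2n-1$ factors
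  $(2c(A)+\mu|A|)^{-1}$, and \eqref{eq:theta} is the sum of their Taylor
  series. For complex $z$ with $|z-\mu|\le\mu/2n$ it follows that
  $|q_n(z)|\le e^{3/2}q_n(\mu)$. Cauchy's estimate then gives
  \begin{equation}
    \label{eq:cauchy}
    |q_n^{(k)}(\mu)|\le e^{3/2}\,k!\,(2n/\mu)^k\,q_n(\mu).
  \end{equation}

  We bound $q_n$ in two ways. A jump from a set of size at most $n$ is a
  recovery with probability at most $\mu n/2$. Therefore
  $q_n\le\binom{2n-1}{n}(\mu n/2)^n\le(2\mu n)^n$, which is at most
  $\mu^{n/2}$ when $n\le\frac12\mu^{-1/2}$.

  For the second bound we use the usual restart argument. Inside the process
  with recovery rate $\mu\le\mu_0$, run a process with recovery rate $\mu_0$
  from one infected site, and restart it in this way each time it dies. If
  $\zeta$ is finite, it is dominated by a sum of a geometric number of
  independent times with exponential tails, whose laws depend only on $\mu_0$.
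  So the estimate on $\zeta$ holds uniformly for $\mu\le\mu_0$. Outside an
  event of probability exponentially small in $t$, the process visits $O(t)$
  sites and makes $O(t^2)$ jumps by time $t$. Taking $t$ to be a small
  multiple of $\sqrt n$ gives $q_n\le C'e^{-\gamma'\sqrt n}$, uniformly for
  $\mu\le\mu_0$.

  By \eqref{eq:cauchy} and the second bound, $\sum_nq_n^{(k)}$ converges
  locally uniformly on $(0,\mu_0)$. Using the first bound for
  $n\le\frac12\mu^{-1/2}$ and the second for larger $n$, we get
  $\sum_{n\ge n_0}|q_n^{(k)}(\mu)|=O(\mu^{n_0/2-k})$ for all fixed $n_0$ and
  $k$. The finitely many remaining terms are analytic at $0$, and the lemma
  follows.
\end{proof}

\end{document}
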